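\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\T}{^{\rm T}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\centerline{\large Uniqueness of the Self-Consistent Ground State}
\centerline{\large of a Nonuniform Bose Gas}
\vskip 0.4in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{ABSTRACT}
\bigskip
We prove that the Gaussian (Hartree-Fock-Bogolubov) ground state of a lattice Bose gas with contact repulsion is unique up to a phase, in any trap and at any density and coupling. Its condensate fraction exceeds 85\% at every point. Uniqueness can fail once the potential has a finite range.

\section{Introduction}

A trapped Bose gas is often described as a condensate together with a cloud of paired particles, each moving in the mean field of the other. Huang and Tommasini [1] review this self-consistent field method [2] [3], and show that it is equivalent to a variational calculation with a Gaussian wave function. The equations are nonlinear, and one needs to know which of their solutions has the lowest energy. For the nonlinear Schr\"odinger equation the answer follows from convexity in the density [4]. That argument is not available here, because the Gaussian energy is not convex. In Ref.[1] the equations are solved only under the assumption of uniform density.

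In this paper we settle the question at zero temperature for the $\delta$-function potential, with the cutoff supplied by a lattice. The results are the following.

(a) Uniqueness: Among all Gaussian states there is exactly one of lowest energy, apart from a constant phase. It depends analytically on the trap and the coupling, and it has all the spatial symmetries of the Hamiltonian. There is no restriction on the dimension, the trap, the density, or the strength of the repulsion.

(b) Depletion: The density of uncondensed particles is nowhere more than $3-2\sqrt2\approx0.17$ times that of the condensate.

(c) The $\delta$-function limit: In 3 dimensions the variational ground state tends to that of the ideal gas when the cutoff is removed, with an explicit bound on the rate. This extends to traps the conclusion reached in Ref.[1] for a uniform gas.

(d) Finite range: Statement (a) can fail for a potential that is both nonnegative and positive definite.

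Earlier rigorous work has dealt mainly with existence. Napi\'orkowski, Reuvers, and Solovej [5], and also Oldenburg [6], prove that the energy has a minimum among translation-invariant Gaussian states in the continuum. Mokrza\'nski and Napi\'orkowski [7] do the same for the contact potential on a lattice. They show that there is always a condensate at zero temperature and positive chemical potential, but their uniqueness statements concern only the uncondensed phase. Guaita {\it et al.} [8] restrict the search on a lattice to translation-invariant states, expecting that nothing is lost, and find a single solution in that class. For a trapped gas in the continuum, Sorokanich [9] constructs solutions of a closely related system at weak coupling. To our knowledge, uniqueness among all Gaussian states at arbitrary coupling has not been shown for bosons, even without a trap. For fermions, a result of this kind was proved for the half-filled Hubbard model by Bach, Lieb, and Solovej [10].

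Our method is to show that every solution with a positive condensate wave function is a strict local minimum, and then to count the solutions by a topological argument. The main step is the stability inequality of Sec.5. All our statements concern the variational ground state, and none is made about the exact one or about finite temperatures.

\section{Self-consistent field method: contact potential}

Let $x$ run over a finite set of sites, with $[\Psi_x,\Psi_y^\dagger]=\delta_{xy}$, and let
\be
H=\sum_{x,y}h_{xy}\Psi_x^\dagger\Psi_y
+\frac12\sum_x g_x\Psi_x^\dagger\Psi_x^\dagger\Psi_x\Psi_x ,\qquad g_x>0 .
\ee
The real symmetric matrix $h$ contains the kinetic energy, the trap, and the chemical potential. Its diagonal is arbitrary. We assume that $t_{xy}\equiv-h_{xy}\ge0$ for $x\ne y$, and that the bonds $\langle xy\rangle$, on which $t_{xy}>0$, connect all the sites.

Write $\Psi=\phi+\psi$ with $\phi=\langle\Psi\rangle$, and define
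\be
\gamma_{xy}=\langle\psi_y^\dagger\psi_x\rangle,\quad
\alpha_{xy}=\langle\psi_x\psi_y\rangle,\quad
c_x=|\phi_x|^2,\quad \rho_x=\gamma_{xx},\quad \Delta_x=\alpha_{xx}.
\ee
We treat $\phi$ as a column vector. Functions such as $g$, $c$, and $\rho$ act as diagonal matrices, and inequalities between functions hold at every site. We call $(\gamma,\alpha)$ admissible if $\alpha=\alpha\T$ and
\be
\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1+\bar\gamma\end{pmatrix}\ge0 .
\ee
The second moments of any state are admissible. Conversely, any $\phi$ and any admissible pair determine a Gaussian state, pure or mixed [11]. The admissible pairs form a convex set, which is compact when an upper bound is put on $\rho$. They satisfy $|\gamma_{xy}|^2\le\rho_x\rho_y$ and $|\Delta|\le\sqrt{\rho(1+\rho)}\le\rho+\frac12$.

By Wick's theorem, the energy of a Gaussian state is
\be
\cE=\phi^\dagger h\phi+\Tr h\gamma
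+\sum_x g\left[\tfrac12|\phi^2+\Delta|^2+2c\rho+\rho^2\right].
\label{e:energy}
\ee
For real $\phi$, and a real Bogolubov transformation $\psi=\sum_n(u_n\eta_n-v_n\eta_n^\dagger)$, the self-consistent equations of Ref.[1] read
\be
\begin{aligned}
&[h+g(\phi^2+\Delta+2\rho)]\phi=0,\\
&[h+2g(\phi^2+\rho)]u_n-g(\phi^2+\Delta)v_n=\epsilon_nu_n,\\
&[h+2g(\phi^2+\rho)]v_n-g(\phi^2+\Delta)u_n=-\epsilon_nv_n,\\
&\rho=\sum_nv_n^2,\qquad \Delta=-\sum_nu_nv_n .
\end{aligned}
\label{e:scf}
\ee
If $h\ge0$, the vacuum is evidently the only minimizer of (\ref{e:energy}). The other case is covered by the following statement, which is proved in Secs.3--6.

\medskip
\noindent{\bf Theorem.} {\it Suppose that $h$ has a negative eigenvalue. Then $\cE$ has exactly one minimizer among all Gaussian states, up to a constant phase. This state is pure. With a suitable choice of the phase it is real, and
\be
\phi>0,\qquad 0<-\Delta<\phi^2,\qquad \rho\le(3-2\sqrt2)\,\phi^2 .
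\label{e:thm}
\ee
It is the only real solution of (\ref{e:scf}) with $\phi>0$, $\phi^2+\Delta\ge0$, and all $\epsilon_n>0$. It is a real-analytic function of the $g_x$, the $h_{xx}$, and the nonzero $t_{xy}$.}

\section{Removal of the phases}

We begin with the familiar fact that phases can only raise the energy of bosons [12]. In the form we need, it says that for every admissible $(\gamma,\alpha)$ there is a real admissible $(\gamma',\alpha')$ with
\be
\gamma'_{xx}=\gamma_{xx},\qquad \gamma'_{xy}\ge|\gamma_{xy}|,\qquad
\alpha'_{xy}\le-|\alpha_{xy}| .
\label{e:modulus}
\ee
To see this, take a density matrix with second moments $(\gamma,\alpha)$. Expand each of its eigenvectors in the occupation-number basis of $\psi$, and replace the coefficients by their absolute values. The operators $\psi_y^\dagger\psi_x$ and $\psi_x\psi_y$ have nonnegative matrix elements in this basis. Hence the new second moments are real and at least as large as the absolute values of the old ones, while $\rho$ is unchanged. The substitution $\psi\to i\psi$ then reverses the sign of $\alpha$.

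For real admissible pairs we put $s=-\Delta$ and $b=\max(c-s,0)$, and define
\be
\Phi(c)=\min_{\gamma,\alpha\ {\rm real}}
\Big\{\Tr h\gamma+\sum_xg\left[\tfrac12b^2+2c\rho+\rho^2\right]\Big\}.
\label{e:Phi}
\ee
Minimizing first at fixed condensate is the procedure of Refs.[5] and [7]. We have in addition replaced $c-s$ by its positive part. The minimum exists because of the term $\rho^2$, and the problem is convex. All minimizers have the same $\rho$ and $b$, for otherwise the average of two of them would give a lower value. By compactness $\rho$ and $b$ are continuous in $c$. It follows [13] that $\Phi$ is continuously differentiable, with $\partial\Phi/\partial c_x=g_x(b_x+2\rho_x)$.

It is convenient to add a source $\lambda\ge0$. For real $\phi$, let
\be
F_\lambda(\phi)=\phi\T h\phi+\Phi(\phi^2)-2\lambda\sum_x\phi_x .
\ee
Its gradient is given by
\be
\frac12\frac{\partial F_\lambda}{\partial\phi_x}=(K\phi)_x-\lambda,
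\qquad K=h+g(b+2\rho).
\label{e:grad}
\ee
Now $\phi^\dagger h\phi\ge|\phi|\T h|\phi|$ and $|\phi^2+\Delta|\ge\max(c-|\Delta|,0)$. With (\ref{e:modulus}) this gives, for every Gaussian state,
\be
\cE(\phi,\gamma,\alpha)\ge F_0(|\phi|).
\label{e:lower}
\ee

The function $F_0$ attains its minimum, since $b\ge c-\rho-\frac12$ makes it tend to infinity with $\phi$. The minimum is not at $\phi=0$. Indeed, a weak coherent state in the lowest mode of $h$ shows that $\min F_0<0$. If $F_0(0)<0$, the minimizer in (\ref{e:Phi}) at $c=0$ has $\rho\not\equiv0$, and the coherent state $\phi=\sqrt\rho$ gives
\be
F_0(\sqrt\rho)\le\sqrt\rho{}\T h\sqrt\rho+\tfrac12\sum_xg\rho^2
<\Tr h\gamma+\sum_xg\rho^2\le F_0(0).
\ee
If $\phi$ minimizes $F_0$, so does $|\phi|$, and therefore $K|\phi|=0$. By this equation, a zero of $\phi$ would spread to the neighboring sites, and so to all sites. Thus {\it every minimizer of $F_0$ has $|\phi|>0$.}

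\section{Bounds on the depletion}

In this section and the next, $\phi>0$ is any stationary point of $F_\lambda$, with $\lambda\ge0$. By (\ref{e:modulus}) we can choose the minimizer in (\ref{e:Phi}) so that all entries of $\sigma\equiv-\alpha$ are nonnegative. Put
\be
A=h+2g(c+\rho),\qquad B=gb,\qquad M=A-K=g(2c-b).
\ee
Since $0\le b\le c$, we have $0\le B\le M$ and $M>0$. The equation $(K\phi)_x=\lambda$ gives, for any real function $\theta$,
\be
(\theta\phi)\T K(\theta\phi)=D_0+\lambda\sum_x\phi\,\theta^2,\qquad
D_0\equiv\sum_{\langle xy\rangle}t_{xy}\phi_x\phi_y(\theta_x-\theta_y)^2 .
\label{e:D0}
\ee
In particular $K\ge0$.

Because (\ref{e:Phi}) is a convex problem, a real pair solves it if and only if it minimizes the linearized functional
\be
\cL=\Tr A\gamma+{\rm Re}\sum_xB_x\alpha_{xx},
\label{e:L}
\ee
with $A$ and $B$ held fixed at their values for that pair. In terms of $Q=\frac12+\gamma+\alpha$ and $P=\frac12+\gamma-\alpha$,
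\be
\cL=\tfrac12\Tr\,[(A+B)Q+(A-B)P-A],
\ee
and admissibility means $Q>0$, $P\ge\frac14Q^{-1}$. These conditions are preserved by $Q\to RQR\T$, $P\to(R\T)^{-1}PR^{-1}$. Varying $R$ about the identity, we find $Q(A+B)=(A-B)P$. The matrix $A+B=K+2gc$ is positive definite, so $A-B$ is invertible. As $A-B=K+M-B\ge0$, it too is positive definite.

The quadratic Hamiltonian whose expectation is $\cL$ can therefore be diagonalized by a real transformation $\psi=U\eta-V\eta^\dagger$, with positive energies $E={\rm diag}(\epsilon_n)$. Explicitly, $U\mp V=(A-B)^{\pm1/2}OE^{\mp1/2}$, where the orthogonal matrix $O$ brings $(A-B)^{1/2}(A+B)(A-B)^{1/2}$ to the diagonal form $E^2$. The vacuum of the $\eta_n$ is the only minimizer of $\cL$, even among complex pairs. We have
\be
\begin{gathered}
AU-BV=UE,\qquad AV-BU=-VE,\\
UU\T-VV\T=U\T U-V\T V=1,\qquad \gamma=VV\T,\qquad\sigma=UV\T=VU\T .
\end{gathered}
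\label{e:BdG}
\ee
Two consequences are
\be
(A\gamma)_{xx}=B_xs_x-(VEV\T)_{xx}\le B_xs_x,
\label{e:virial}
\ee
\be
A\sigma+\sigma A=B+B\gamma+\gamma B .
\label{e:pair}
\ee
We apply a maximum principle to each.

Let $r$ be the largest value of $\rho/c$, attained at the site $x$. Then $\gamma_{yz}\le r\phi_y\phi_z$ for all $y,z$, with equality at $y=z=x$. The off-diagonal elements of $K$ are nonpositive, so $(K\gamma)_{xx}\ge r\phi_x(K\phi)_x\ge0$. Thus (\ref{e:virial}) gives $M_x\rho_x\le B_xs_x$. If $s_x\ge c_x$, then $B_x=0$ and $r=0$. Otherwise, with $\xi=s_x/c_x$,
\be
r\le\frac{\xi(1-\xi)}{1+\xi}=3-(1+\xi)-\frac2{1+\xi}\le3-2\sqrt2 .
\label{e:r}
\ee

Next let $w$ be the largest value of $\sigma_{xy}/\phi_x\phi_y$, and suppose that $w\ge1$. At a pair $(x,y)$ where it is attained, $(K\sigma+\sigma K)_{xy}\ge0$ as before. The term $B_x\delta_{xy}$ in (\ref{e:pair}) vanishes there, since $x=y$ would mean $s_x\ge c_x$. Hence
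\be
(M_x+M_y)\,w\le(B_x+B_y)\,r ,
\ee
and $w\le r<1$, a contradiction. Therefore $s<c$ everywhere, and
\be
B=g(c-s)>0,\qquad M=g(c+s).
\ee
Also $s_x>0$, for otherwise the $xx$ element of (\ref{e:pair}) would be nonpositive on the left and positive on the right.

We have shown that every positive stationary point obeys (\ref{e:thm}). In particular, taking the positive part in (\ref{e:Phi}) has no effect there. For $\lambda=0$ the state solves (\ref{e:scf}), and its energy is $F_0(\phi)$.

\section{Stability}

We now show that the stationary point is a nondegenerate local minimum. The pure Gaussian states near the quasiparticle vacuum are proportional to $\exp(\frac12\sum z_{nm}\eta_n^\dagger\eta_m^\dagger)|0\rangle$, with $z$ symmetric. To lowest order,
\be
\delta\gamma=-UzV\T-V\bar zU\T,\qquad
\delta\alpha=UzU\T+V\bar zV\T,\qquad
\delta\cL=\Tr Ez\bar z .
\label{e:vary}
\ee
Take $z=-\zeta$ with $\zeta$ real, and $\delta\phi=\frac12\theta\phi$ with $\theta$ real. To first order,
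\be
\delta c=c\,\theta,\qquad \delta\rho_x=2(U\zeta V\T)_{xx},\qquad
\delta s_x=(U\zeta U\T+V\zeta V\T)_{xx}.
\ee
The interaction energy is a quadratic polynomial in $c$, $\rho$, and $s$. Its linear variation combines with the other terms to give $\delta\phi\T K\delta\phi+\delta\cL$. The second-order term of $\cE-2\lambda\sum\phi_x$ is therefore
\be
\cE^{(2)}=\delta\phi\T K\delta\phi+S
+\sum_xg\left[\tfrac12(\delta c-\delta s)^2+2\,\delta c\,\delta\rho+\delta\rho^2\right],
\qquad S\equiv\Tr E\zeta^2 .
\ee
The bracket is indefinite, as one sees by putting $\delta s=\delta c=-\delta\rho$. This is the source of the difficulty.

We bound the bracket with the help of $2gc=M+B$ and the elementary inequalities
\be
\tfrac12g(c\theta-\delta s)^2\ge B\theta(c\theta-\delta s)-\frac{B^2\theta^2}{2g},
\qquad
g\,\delta\rho^2+B\theta\,\delta\rho\ge-\frac{B^2\theta^2}{4g}.
\ee
Since $Bc-3B^2/4g=Bs+\frac14g(c-s)^2$, we obtain, using (\ref{e:D0}),
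\be
\cE^{(2)}\ge\tfrac14D_0+S+Y-I+\tfrac14\sum_xg(c-s)^2\theta^2,
\label{e:second}
\ee
where
\be
Y=\sum_xBs\,\theta^2,\qquad I=\sum_x\theta\,(B\,\delta s-M\,\delta\rho).
\ee
The rest of the argument consists in proving that
\be
I\le S+Y+D,\qquad
D\equiv\sum_{\langle xy\rangle}t_{xy}\gamma_{xy}(\theta_x-\theta_y)^2 .
\label{e:key}
\ee

Introduce the matrices
\be
W=U\T\theta BU-V\T\theta BV,\qquad J=U\T[\theta,A]V,\qquad
Z=U\T\theta V,\qquad \Xi=Z-Z\T .
\ee
Substituting $AV=BU-VE$ and $U\T A=EU\T+V\T B$ into $J$ gives
\be
J=W-EZ-ZE .
\label{e:J}
\ee
As $\zeta$ is symmetric, it follows that
\be
\Tr\zeta EZ=\tfrac12\Tr\zeta(W-J)+\tfrac12\Tr\zeta E\,\Xi .
\ee
From its definition, $I=\Tr\zeta W-2\Tr\zeta(MU-BV)\T\theta V$. By (\ref{e:BdG}),
\be
2(MU-BV)=UE+(M-K)U-BV .
\ee
Combining the last three relations, we split $I$ into three parts:
\be
\begin{gathered}
I=\tfrac12\Tr\zeta(W+J)-\tfrac12\Tr\zeta E\,\Xi-I_3,\\
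I_3\equiv\Tr\zeta\,[(M-K)U-BV]\T\theta V .
\end{gathered}
\label{e:split}
\ee
We estimate them in turn.

(i) The first part is controlled by the absence of any gain from phases. For real $\tau$, consider
\be
\cL_\tau=\sum_{x,y}A_{xy}e^{i\tau(\theta_x-\theta_y)}\gamma_{yx}
+{\rm Re}\sum_xB_xe^{2i\tau\theta_x}\alpha_{xx}.
\ee
This is not a gauge transform of $\cL$, which would have the opposite sign in the second exponent. Since $B\ge0$ and $A_{xy}\le0$ for $x\ne y$, (\ref{e:modulus}) shows that $\cL_\tau\ge\min\cL$ in every state. Evaluate it in the state with $z=i\tau\zeta$, for which
\be
\delta\gamma=-i\tau(U\zeta V\T-V\zeta U\T),\qquad
\delta\alpha=i\tau(U\zeta U\T-V\zeta V\T).
\ee
There is no term of order $\tau$. At order $\tau^2$, the change of state alone contributes $S$, and the phases alone contribute $D+2Y$. The cross terms are $-2\Tr\zeta J$ from the hopping and $-2\Tr\zeta W$ from the pairing. The sum must be nonnegative, so
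\be
\tfrac12\Tr\zeta(W+J)\le\tfrac14(S+2Y+D).
\label{e:one}
\ee

(ii) The second part is controlled by an identity of the $f$-sum type. From (\ref{e:J}), $J-J\T=-(E\,\Xi+\Xi E)$. Multiply by the antisymmetric matrix $\Xi\T$ and take the trace:
\be
\Tr\Xi\T E\,\Xi=-\Tr\Xi\T J
=-\Tr\,[\theta,A]\,\{\gamma\theta(1+\gamma)-\sigma\theta\sigma\}.
\ee
The matrices $\gamma\theta\gamma$ and $\sigma\theta\sigma$ are symmetric, and drop out against the antisymmetric $[\theta,A]$. What remains is $-\Tr[\theta,A]\gamma\theta=D$. By the Schwarz inequality,
\be
\tfrac12|\Tr\zeta E\,\Xi|\le\tfrac14(S+D).
\label{e:two}
\ee

(iii) For the third part, define the block matrices
\be
{\cal M}=\begin{pmatrix}M&-B\\-B&M\end{pmatrix},\quad
{\cal K}=\begin{pmatrix}K&0\\0&K\end{pmatrix},\quad
p=\begin{pmatrix}U\zeta\\V\zeta\end{pmatrix},\quad
q=\begin{pmatrix}\theta V\\0\end{pmatrix},
\ee
so that $I_3=\Tr p\T({\cal M}-{\cal K})q$. Both $\cal M$ and $\cal K$ are nonnegative. The Schwarz inequality, applied to each, gives
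\be
|I_3|\le\tfrac12\Tr p\T({\cal M}+{\cal K})p+\tfrac12\Tr q\T({\cal M}+{\cal K})q .
\ee
The first trace equals $S$, by (\ref{e:BdG}). The second equals
\be
\Tr\theta A\theta\gamma=\sum_x\theta_x^2(A\gamma)_{xx}+D,
\ee
which is at most $Y+D$, by (\ref{e:virial}). Thus
\be
|I_3|\le\tfrac12(S+Y+D).
\label{e:three}
\ee

The sum of (\ref{e:one}), (\ref{e:two}), and (\ref{e:three}) is precisely (\ref{e:key}). The depletion bound (\ref{e:r}) gives $D\le(3-2\sqrt2)D_0$, and (\ref{e:second}) becomes
\be
\cE^{(2)}\ge\left[\tfrac14-(3-2\sqrt2)\right]D_0+\tfrac14\sum_xg(c-s)^2\theta^2 .
\ee
Since $3-2\sqrt2<\frac14$, this is positive unless $\theta=0$. For $\theta=0$ we have $\cE^{(2)}\ge S$, which is positive unless $\zeta=0$. Hence $\cE^{(2)}$ is positive definite in $(\delta\phi,\zeta)$.

To transfer this result to $F_\lambda$, take $\phi'$ near $\phi$. The implicit function theorem gives an analytic function $\zeta(\phi')$ at which $\cE$ is stationary in $\zeta$. This state still has $s<c$, and it is a stationary point of its own linearized functional $\cL'$. Now $\cL'$ is close to $\cL$. It therefore has only one stationary point near $\zeta=0$, namely its vacuum, which minimizes it. So $\zeta(\phi')$ solves the convex problem (\ref{e:Phi}). It follows that $F_\lambda$ is analytic near $\phi$, and that its second variation is the minimum of $\cE^{(2)}$ over $\zeta$. The same construction applies when $h$ and $g$ are varied.

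We conclude that {\it the Hessian of $F_\lambda$ is positive definite at every positive stationary point.}

\section{Uniqueness of the ground state}

First let $\lambda>0$, and consider $\nabla F_\lambda$ on the cube $0\le\phi_x\le R$. On the face $\phi_x=0$, (\ref{e:grad}) gives $\frac12\partial F_\lambda/\partial\phi_x\le-\lambda<0$. On the face $\phi_x=R$, the inequality $b+2\rho\ge c-\frac12$ gives
\be
\frac12\frac{\partial F_\lambda}{\partial\phi_x}\ge
R\Big[g_x(R^2-\tfrac12)-\sum_y|h_{xy}|\Big]-\lambda,
\ee
which is positive for large $R$. The gradient thus points outward on the whole boundary, and its Brouwer degree is 1. When all zeros are nondegenerate, the degree is the sum of the signs of the Jacobian determinants at the zeros [14]. By Sec.5, every zero is nondegenerate and contributes $+1$. Since $R$ is arbitrarily large, $F_\lambda$ has exactly one positive stationary point.

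Now let $\lambda=0$. By Sec.3 there is a positive stationary point $\phi_*$, which minimizes $F_0$. If there were a second one, both would be nondegenerate, and both would persist for small $\lambda>0$. This has just been excluded, so $\phi_*$ is the only one.

The state constructed from $\phi_*$ in Sec.4 has energy $F_0(\phi_*)$. By (\ref{e:lower}) it minimizes $\cE$. Let $(\phi,\gamma,\alpha)$ be any other minimizer. Then $|\phi|$ minimizes $F_0$, so $|\phi|=\phi_*$. Moreover, equality must hold in $\phi^\dagger h\phi\ge|\phi|\T h|\phi|$, which makes the phase of $\phi$ constant. We may take $\phi=\phi_*$. The difference between the energies of the two states is then exactly
\be
\cL(\gamma,\alpha)-\min\cL
+\sum_xg\left[\tfrac12|\Delta-\Delta_*|^2+(\rho-\rho_*)^2\right].
\ee
This vanishes only if $(\gamma,\alpha)$ is the vacuum of $\cL$, and uniqueness follows.

Next take a real solution of (\ref{e:scf}) with $\phi>0$, $\phi^2+\Delta\ge0$, and all $\epsilon_n>0$. It minimizes its own functional (\ref{e:L}), and therefore solves (\ref{e:Phi}). The first equation in (\ref{e:scf}) then says that $\phi$ is a stationary point of $F_0$, so $\phi=\phi_*$. Finally, analyticity in the parameters follows from the nondegeneracy of $\phi_*$ and the implicit function theorem. The proof of the theorem is complete.

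According to (\ref{e:thm}), the local condensate fraction obeys
\be
\frac{c}{c+\rho}\ge\frac{2+\sqrt2}{4}\approx0.854 .
\ee
This holds even for weak hopping at integer filling, where the true ground state is close to a product of number states. A small depletion in a self-consistent calculation is therefore no evidence that the approximation is accurate.

\section{The uniform case and fixed density}

A permutation of the sites that preserves $h$ and $g$ takes the positive minimizer into a positive minimizer, and hence into itself. In a periodic box without a trap, the Gaussian ground state is therefore translation invariant. This justifies, for the contact potential on any finite periodic lattice at zero temperature, the restriction to uniform states made in Refs.[1], [7], and [8].

One can also prescribe the density $n=c+\rho$ instead of the potential. Let $e(v)$ be the minimum of $\cE$ when a potential $v_x$ is added to $h$. This function is concave. By uniqueness it is differentiable, and its gradient is the density of the minimizer. Given $n>0$, use a coherent trial state of density $n-\delta\,{\rm sgn}\,v$, with a small fixed $\delta>0$. It shows that $e(v)-\sum v_xn_x$ tends to $-\infty$ as $|v|\to\infty$. The maximum over $v$ is thus attained, at a potential whose ground-state density is $n$. The lowest Gaussian energy at density $n$ is consequently
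\be
{\cal F}(n)=\max_v\Big[e(v)-\sum_xv_xn_x\Big].
\ee
This is a convex function of $n$. It is strictly convex, for if it were linear along a segment, the potential belonging to the midpoint would have two different minimizers. The convexity that is missing from (\ref{e:energy}) is thus restored when everything but the density has been minimized away.

The same argument with constant $v$ shows that, for each mean particle number $N>0$, the minimizer is unique up to a phase and obeys (\ref{e:thm}).

\section{The $\delta$-function limit in a trap}

Take a finite connected portion of a cubic lattice of spacing $\ell$, and put
\be
t_{xy}=\frac{\hbar^2}{2m\ell^2},\qquad g_x=\frac{g}{\ell^3},\qquad g=\frac{4\pi\hbar^2a}{m},
\ee
with hopping between nearest neighbors and an arbitrary trap. Let $e_0<e_1$ be the two lowest eigenvalues of $h$, and $\chi>0$ its normalized ground state. The density of the ideal gas is $n_0=N\chi^2/\ell^3$. We write $\int$ for $\ell^3\sum_x$.

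Choose a trial state with $\phi=\sqrt{N'}\chi$, and with $\gamma$ and $\alpha$ diagonal:
\be
\Delta=-c,\qquad \rho(1+\rho)=c^2 .
\ee
The number $N'\le N$ is fixed by $\sum(c+\rho)=N$. Since $\rho\le\min(c,c^2)$, the energy in excess of $Ne_0$ is
\be
\sum_x\Big[(h_{xx}-e_0)\rho+\frac{g}{\ell^3}(2c\rho+\rho^2)\Big]
\le\sum_x\Big[(h_{xx}-e_0)c^2+\frac{3g}{\ell^3}c^3\Big].
\ee
The eigenvalue equation and H\"older's inequality give
\be
\sum_x(h_{xx}-e_0)\chi_x^4=\sum_{x\ne y}t_{xy}\chi_x^3\chi_y
\le\frac{3\hbar^2}{m\ell^2}\sum_x\chi_x^4 .
\ee
The interaction is nonnegative, so the lowest Gaussian energy $\cE_N$ at mean particle number $N$ satisfies
\be
0\le\cE_N-Ne_0\le\frac{3\hbar^2\ell}{m}\int n_0^2+3g\ell^3\int n_0^3 .
\ee
The mean number of particles outside the mode $\chi$ is at most the right side divided by $e_1-e_0$. For a fixed trap, such as a harmonic one, in which $n_0$ stays bounded and $e_1-e_0$ stays away from zero, both quantities are $O(\ell)$. The self-consistent ground state thus becomes that of the ideal gas as $\ell\to0$, whatever the value of $g$.

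\section{Potentials of finite range}

For the nonlinear Schr\"odinger equation, uniqueness extends to every positive definite potential. This is not so for the Gaussian method. Consider a ring with an even number $L\ge4$ of sites. With $\hat n_x=\Psi_x^\dagger\Psi_x$ and $\hat N_x=\hat n_x+\hat n_{x+1}$, let
\be
H=\sum_x\Big[\tfrac12\hat N_x(\hat N_x-1)-\mu\hat N_x
+\tfrac\kappa2\hat n_x(\hat n_x-1)
-t(\Psi_x^\dagger\Psi_{x+1}+{\rm h.c.})\Big],
\ee
where $\mu>0$. The pair potential is $2+\kappa$ on a site and 1 between neighbors. Its Fourier transform $2+\kappa+2\cos k$ is positive for $\kappa>0$.

Put $t=\kappa=0$ for the moment, and minimize a single term of $H$ over the Gaussian states of its two sites. The term is invariant under unitary mixing of the two modes, so we may assume that $\phi_1$ is real and $\phi_2=0$. Wick's theorem gives
\be
\langle\hat N(\hat N-1)\rangle\ge\langle\hat N\rangle^2+\rho_2^2+X,\qquad
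X\equiv2c_1(\rho_1+{\rm Re}\,\Delta_1)+\rho_1^2+|\Delta_1|^2,
\ee
with equality when mode 2 is empty. There is a one-mode state with the same $\langle\hat N\rangle$ for which the left side is at most $\langle\hat N\rangle^2+X$. If $\rho_1+{\rm Re}\,\Delta_1\le0$, we obtain it by emptying mode 2 and adding $\rho_2$ to $c_1$. Otherwise $X>0$, and a coherent state will do. Any minimizer therefore has mode 2 empty. Mode 1 is then in the ground state given by our theorem for a single site, which is pure and has $\rho>0$.

Placing this one-site state on the even sites, and the vacuum on the odd sites, minimizes all terms of $H$ at once. Every minimizer on the ring must then minimize each term. Its restriction to a bond is pure, and hence uncorrelated with the other sites. Applied to the bond $(x-1,x)$, this gives $\gamma_{x,x+1}=0$. But on the bond $(x,x+1)$ the matrix $\gamma$ has rank one, and its range is the occupied mode. That mode must therefore lie on one of the two sites. Thus in every minimizer the sites are alternately occupied and empty.

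The minimizers stay in a compact set as $t,\kappa\to0$, and their limit points are minimizers for $t=\kappa=0$. For all sufficiently small positive $t$ and $\kappa$, every Gaussian ground state therefore has a staggered density, and there are at least two that do not differ merely by a phase. For a potential of finite range, uniform density is an additional assumption, even when the potential is nonnegative and positive definite.

\section*{References}
\begin{enumerate}
\item K. Huang and P. Tommasini, ``Methods for a nonuniform Bose gas,'' MIT preprint CTP 2514 (1996).
\item M. Girardeau and R. Arnowitt, Phys. Rev. {\bf 113}, 755 (1959).
\item A. Griffin, Phys. Rev. B {\bf 53}, 9341 (1996).
\item E.H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A {\bf 61}, 043602 (2000).
\item M. Napi\'orkowski, R. Reuvers, and J.P. Solovej, ``The Bogoliubov free energy functional I. Existence of minimizers and phase diagram,'' arXiv:1511.05935.
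\item J. Oldenburg, ``On ground states of the Bogoliubov energy functional: a direct proof,'' arXiv:2103.01672.
\item N. Mokrza\'nski and M. Napi\'orkowski, ``The Bogoliubov-Bose-Hubbard model: existence of minimizers and absence of quantum phase transition,'' arXiv:2410.14394.
\item T. Guaita, L. Hackl, T. Shi, C. Hubig, E. Demler, and J.I. Cirac, ``Gaussian time dependent variational principle for the Bose-Hubbard model,'' arXiv:1907.04837.
\item S. Sorokanich, ``Beyond mean field: condensate coupled with pair excitations,'' arXiv:2208.00103.
\item V. Bach, E.H. Lieb, and J.P. Solovej, J. Stat. Phys. {\bf 76}, 3 (1994).
\item V. Bach, S. Breteaux, H.K. Kn\"orr, and E. Menge, ``Generalized one-particle density matrices and quasifree states,'' arXiv:1304.7995.
\item B. Simon, Phys. Rev. Lett. {\bf 36}, 1083 (1976).
\item J.M. Danskin, SIAM J. Appl. Math. {\bf 14}, 641 (1966). We use the fact that the minimum of a continuously differentiable family over a compact set is differentiable in the parameter wherever all minimizers give the same gradient.
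\item K. Deimling, {\it Nonlinear Functional Analysis} (Springer, Berlin, 1985), Chap.1.
\end{enumerate}
\end{document}
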